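\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}

\def\R{{\mathbb R}}
\def\E{{\mathbb E}}
\def\Pr{{\mathbb P}}
\def\var{{\mathrm{Var}}}
\def\cov{{\mathrm{Cov}}}
\def\tr{{\mathrm{tr}}}
\def\Id{{\mathrm{Id}}}
\def\eps{\varepsilon}
\def\is#1#2{\langle #1 , #2 \rangle}
\def\KK{{\mathcal{K}}}
\def\LL{{\mathcal{L}}}
\def\UU{{\mathcal{U}}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{fact}[thm]{Fact}
\newtheorem{Def}[thm]{Definition}

\title{A return to convexity, and its limits}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Products, linear maps and weak limits of log--concave measures create no new uniform measures on convex bodies. We study what they create up to universal constants. We prove that an even log--concave measure and its Ball body satisfy the infimum convolution inequality with equivalent constants, so these operations do yield new convex bodies with optimal concentration. We then find a polytope at Banach--Mazur distance at least $c\sqrt n/\log n$ from all the bodies obtained in this way from one--dimensional or unconditional measures. Finally, for $n$ a power of two, we show that the largest Wasserstein distance from an isotropic convex body in $\R^n$ to the class generated by $k$--dimensional log--concave measures is of order $\sqrt{n-k}$.
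\end{abstract}

\section{Introduction and notation}

Log--concave measures are often easier to handle than convex bodies, since one can take their products, linear images and limits without leaving the class. Many properties survive all three operations. Our main example is the infimum convolution inequality (IC) of Lata{\l}a and Wojtaszczyk \cite{LW}, which says that a measure is as well concentrated as its linear functionals allow. They conjectured that it holds with a universal constant for all even log--concave measures, and proved this for products and for the balls $B_q^n$. Some consequences of the conjecture have recently become theorems, among them the Kannan--Lov\'asz--Simonovits conjecture \cite{BKL} and the comparison of weak and strong moments \cite{Zhang}. As far as we know the conjecture itself is open, and we do not settle it.

It is tempting to start from measures which have such a property, apply the three operations, and see which convex bodies come out. Wojtaszczyk \cite{W} proved that nothing new comes out if one wants to get exactly a uniform measure. One--dimensional measures, for instance, give only parallelotopes. Asymptotic geometry, however, has little need of exact equalities. The Euclidean ball is excluded by this theorem, and yet for most purposes it is as good as the Gaussian measure. So two questions remain. Can one get back to convex bodies at the price of a constant? If so, does one reach all of them?

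The answer to the first question is positive. Ball \cite{Ball} associated a convex body $K_\mu$ with every even log--concave measure $\mu$. Theorem \ref{return} says that $\mu$ and the uniform measure on $K_\mu$ satisfy IC with the same constant, up to a universal factor. Thus in each dimension the conjecture is equivalent to its special case for convex bodies, and every even measure built from one--dimensional ones gives a body satisfying IC. The balls $B_q^n$ are the simplest instance.

The answer to the second question is negative, even if one may start from all unconditional log--concave measures and all even log--concave measures of dimension $k$. Theorem \ref{far} gives a polytope in $\R^n$ whose Banach--Mazur distance to every body so obtained is at least
$$\frac{c}{\log n}\,\max\Big\{\sqrt{\frac nk},\ \frac{\sqrt{n-k}}{n^{1/4}}\Big\}.$$
For $k=1$ this is optimal up to the logarithm, by John's theorem. For $k=n/2$ it is still a power of $n$.

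Finally we measure the loss in an induction on the dimension. Theorem \ref{price} shows that an explicit body, the intersection of two cubes, lies at Wasserstein distance at least $c\sqrt{n-k}$ from everything generated by $k$--dimensional log--concave measures. This order is optimal for every $k<n$. At the end we also answer the question on $\ell_q$ balls which closes \cite{W}.

\subsection{Definitions and notation}

All measures are probability measures, and we identify random vectors with their laws. A log--concave measure may be supported on a proper affine subspace. If it is not, we call it non--degenerate. A measure is {\em unconditional} if it is invariant under changes of signs of the coordinates. The letters $c,C$ stand for positive universal constants, whose values may change.

For a class $\KK$, by $\bar\KK$ we denote the smallest class containing $\KK$ and closed under products, linear maps and weak limits. Every member of $\bar\KK$ is a weak limit of finite sums $\sum_j T_jY_j$, with linear maps $T_j$ and independent $Y_j$ from $\KK$. Indeed, the set of such limits is already closed under the three operations (see \cite[Section 2.4]{W}).

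For a symmetric convex body $K$ we write $\|\cdot\|_K$ for its norm, $h_K$ for its support function, $|K|$ for its volume and $\mu_K$ for the uniform measure on it. The Banach--Mazur distance is denoted by $d(K,L)$, and $W_2(X,Y)^2$ is the infimum of $\E|X-Y|^2$ over all couplings. The set $Z_p(X)$ is the convex set with support function $\|\is{X}{\theta}\|_p=(\E|\is{X}{\theta}|^p)^{1/p}$.

Let $X$ have an even law $\mu$, and let $\Lambda^*$ be the Legendre transform of $\theta\mapsto\log\E e^{\is{X}{\theta}}$. We say that $\mu$ satisfies $IC(\beta)$ if
$$\int \exp\Big(\inf_y\big\{\phi(y)+\Lambda^*\big(\tfrac{x-y}{\beta}\big)\big\}\Big)d\mu(x)\cdot\int e^{-\phi}d\mu\leq 1$$
for all bounded measurable $\phi$. It satisfies $CI(\beta)$ if for all Borel sets $A$ and all $p\geq2$
$$\mu\big(A+\beta Z_p(\mu)\big)\geq\min\{1/2,\ e^p\mu(A)\}.$$
We always take $\beta\geq1$, and we say that $K$ satisfies IC when $\mu_K$ does.

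If $X$ has an even log--concave density $f=e^{-V}$ on $\R^n$ and $H=\E V(X)$ is its entropy, then the {\em Ball body} $K_\mu$ is given by
\begin{equation}\label{ball}
\|x\|_{K_\mu}^{-n}=e^{H}\,n\int_0^\infty r^{n-1}f(rx)\,dr .
\end{equation}
It is convex by \cite{Ball}, and $K_{T\mu}=TK_\mu$ for invertible linear $T$.

\subsection{Acknowledgements}

Several ideas below are borrowed. Radial transport from a measure to a body was used for $B_q^n$ in \cite{LW}, and for isoperimetry by E.~Milman and Sodin \cite{MS}. Kolesnikov and E.~Milman \cite{KM} transferred the spectral gap from a measure to its level sets. Our new observation is that the moment inequality of Lata{\l}a and Nayar \cite{LN} makes the radial transport cheap in every norm $\|\cdot\|_{Z_p}$. Proposition \ref{twoset} is a version, for norms, of E.~Milman's principle that under convexity concentration implies isoperimetry \cite{M2}. Section 3 uses random polytopes in the manner of Gluskin \cite{Gluskin} and Szarek \cite{Szarek}. Section 4 combines the one--dimensional case of the Lipschitz estimate of \cite{W} with a test function suggested by Stein's characterization of the Gaussian law.

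\section{There is a way back}

The aim of this section is Theorem \ref{return}. Roughly speaking, a measure can be moved onto its Ball body along rays, and optimal concentration is too coarse to notice the move.

\subsection{Log--concave preliminaries}

The first fact is classical, see \cite{BGVV}.

\begin{fact}\label{moments}
If $X$ is log--concave, then $Z_p(X)\subset Z_q(X)\subset C\frac qp Z_p(X)$ for $1\leq p\leq q$. A weakly convergent sequence of log--concave measures converges with all its moments. A log--concave density on $\R$ of variance $s$ is bounded by $s^{-1/2}$.
\end{fact}

\begin{fact}\label{info}
In the notation of (\ref{ball}) we have $1\leq e^Hf(0)\leq e^n$, and for $u>0$
$$\Pr(|V(X)-H|\geq u)\leq 2\exp\big(-\tfrac14\min\{u^2/n,\,u\}\big).$$
\end{fact}

Estimates of this kind are due to Bobkov and Madiman \cite{BM}. The tail bound above follows by Chebyshev's inequality from the estimate $\E e^{t(V(X)-H)}\leq e^{-n(t+\log(1-t))}$, $t<1$, of \cite{FMW}, whose right side is at most $e^{nt^2}$ for $|t|\leq1/2$.

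\begin{fact}[\cite{LN}]\label{LNfact}
For a non--degenerate random vector $X$ in $\R^n$ with finite $p$--th moment, $p\geq2$,
$$\big(\E\|X\|_{Z_p(X)}^p\big)^{1/p}\leq 2\sqrt{e}\,\sqrt{(n+p)/p}.$$
\end{fact}

\begin{fact}[\cite{LW}]\label{LWfact}
The property $IC(\beta)$ is preserved by products and linear maps, and every even log--concave measure on $\R$ satisfies $IC(C)$. For even log--concave measures $IC(\beta)$ implies $CI(C\beta)$, and $CI(\beta)$ implies $IC(C\beta)$.
\end{fact}

The last implication uses \cite{M1}. Below $D(\nu|\mu)$ is the relative entropy.

\begin{fact}[\cite{Agueh,CGH}]\label{displ}
Let $\mu$ be non--degenerate and log--concave, and let $\nu_0,\nu_1$ be compactly supported, with bounded densities with respect to $\mu$. Let $\omega$ be a smooth function with $a\,\Id\leq\nabla^2\omega\leq b\,\Id$ for some $a,b>0$, and let $(X_0,X_1)$ be a coupling of $\nu_0,\nu_1$ minimizing $\E\,\omega(X_0-X_1)$. Then for $t\in[0,1]$ the law $\nu_t$ of $(1-t)X_0+tX_1$ satisfies
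$$D(\nu_t|\mu)\leq(1-t)D(\nu_0|\mu)+tD(\nu_1|\mu).$$
\end{fact}

This is displacement convexity for a general cost. It holds because the differential of the optimal map has non--negative real eigenvalues almost everywhere.

\subsection{The radial coupling}

\begin{lem}\label{coupling}
Let $X$ have a non--degenerate even log--concave law $\mu$ on $\R^n$. One can couple $X$ with a vector $U$, uniform on $K_\mu$, so that:
\begin{itemize}
\item[(a)] $cZ_p(U)\subset Z_p(X)\subset CZ_p(U)$ for $1\leq p\leq n$, and $cK_\mu\subset Z_n(X)\subset CK_\mu$;
\item[(b)] $\Pr\big(X-U\notin CZ_p(X)\big)\leq e^{-2p}$ for $2\leq p\leq n$.
\end{itemize}
Moreover $|K_\mu|=e^H$.
\end{lem}

\begin{proof}
Write $K=K_\mu$. By (\ref{ball}), the direction of $X$ has density $e^{-H}\|\theta\|_K^{-n}/n$ on the sphere. The direction of a uniform point of $K$ has density $\|\theta\|_K^{-n}/(n|K|)$. So $|K|=e^H$ and the two laws agree. Put $R=\|X\|_K$ and $\Theta=X/R$, and let $R'$ be independent of $X$, with density $nr^{n-1}$ on $[0,1]$. Then $U=R'\Theta$ is uniform on $K$.

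(a) Given $\Theta$, the variable $R$ has density $nr^{n-1}g(r)$, where $g(r)=e^Hf(r\Theta)$ is log--concave and non--increasing, and $1\leq g(0)\leq e^n$. Thus $\Pr(R\leq 1/(2e)\,|\,\Theta)\leq1/2$. Monotonicity gives $g(r)\leq r^{-n}$, so $g(e)\leq e^{-n}$. By log--concavity $g(r)\leq e^{-nr/e}$ for $r\geq e$, and hence
$$\E(R^n|\Theta)\leq e^n+n\int_0^\infty r^{2n-1}e^{-nr/e}dr\leq C^n.$$
Therefore $c\leq\E(R^p|\Theta)^{1/p}\leq C$ for $1\leq p\leq n$. The same is true of $R'$, and the first claim follows.

Clearly $Z_n(U)\subset K$. If $x_0\in K$ satisfies $\is{x_0}{\theta}=h_K(\theta)$, then $\is{\cdot}{\theta}\geq h_K(\theta)/3$ on the subset $\frac23x_0+\frac13K$ of $K$. So $Z_n(U)\supset K/9$, which gives the second claim.

(b) Since $f(rx)\geq f(x)$ for $0\leq r\leq1$, formula (\ref{ball}) gives
$$n\log R\leq V(X)-H .$$
On the other hand $f\leq e^{u-H}$ wherever $V\geq H-u$, and $|K|=e^H$, so
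$$\Pr(n\log R\leq-2u)\leq\Pr(V(X)<H-u)+e^{-u}.$$
Also $\Pr(n\log R'\leq-u)=e^{-u}$. Take $u=16\sqrt{np}\geq16p$. By Fact \ref{info}, outside an event of probability $4e^{-4p}$ we have $|\log(R'/R)|\leq32\sqrt{p/n}$, and so $|R'/R-1|\leq C\sqrt{p/n}$. By Fact \ref{LNfact}, outside an event of probability $e^{-4p}$ we have $\|X\|_{Z_p(X)}\leq C\sqrt{n/p}$. As $U-X=(R'/R-1)X$ and $5e^{-4p}\leq e^{-2p}$, this proves (b).
\end{proof}

\subsection{Concentration}

The coupling controls sets of measure $e^{-p}$, while CI also speaks about much smaller sets. We show that the former are enough.

\begin{Def}
A measure $\mu$ satisfies $S(\beta)$ if for every $p\geq2$ any two Borel sets of measure at least $e^{-p}$ contain points $a$ and $b$, respectively, with $a-b\in\beta Z_p(\mu)$.
\end{Def}

\begin{prop}\label{twoset}
For non--degenerate even log--concave measures $CI(\beta)$ implies $S(3\beta)$, and $S(\beta)$ implies $CI(C\beta)$.
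\end{prop}

\begin{proof}
Assume $CI(\beta)$ and $\mu(A),\mu(B)\geq e^{-p}$. Both $A+\beta Z_p$ and $B+\beta Z_p$ have measure at least $1/2$. The support of $\mu$ is connected, so these sets are at distance zero. This gives $S(3\beta)$.

Now assume $S(\beta)$. By regularity it suffices to check CI for a compact set $A$ with $\mu(A)=e^{-q}>0$. If $q\leq4p$, the complement of $A+\beta Z_{4p}$ has measure below $e^{-4p}$, and we are done by Fact \ref{moments}.

Let $q>4p$ and write $\|\cdot\|$ for $\|\cdot\|_{Z_q}$. Let $\phi$ be $1$--Lipschitz in this norm, with median $0$. For $s\geq1$ we have $Z_{sq}\subset CsZ_q$, so $S(\beta)$ gives $\mu(|\phi|>C\beta s)\leq2e^{-sq}$. Hence $\int|\phi|d\nu\leq C\beta$ for every probability measure $\nu\leq e^q\mu$.

Let $\nu_0$ be $\mu$ conditioned on $A$, and let $\nu_1$ be $\mu$ conditioned on a compact set of measure at least $1/2$. By Kantorovich duality, some coupling of $\nu_0$ and $\nu_1$ has $\E\|X_0-X_1\|\leq C\beta$. Let $\omega$ be a mollification of $\|\cdot\|$ plus $\eps|\cdot|^2$. If $\omega$ is close enough to $\|\cdot\|$ on the relevant compact set, the $\omega$--optimal coupling also satisfies $\E\|X_0-X_1\|\leq C_1\beta$, with $C_1$ universal.

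Condition this coupling on the event $\|X_0-X_1\|\leq2C_1\beta$, which has probability at least $1/2$. The result is again an optimal coupling, and its marginals are bounded by $2e^q\mu$ and $4\mu$. By Fact \ref{displ} its interpolant at time $t$ has relative entropy at most $(1-t)q+\log4$. This interpolant is concentrated on $A+2tC_1\beta Z_q$. Taking $t=2p/q$ we get
$$\mu(A+2tC_1\beta Z_q)\geq\tfrac14e^{-(1-t)q}=\tfrac14e^{2p}\mu(A)\geq e^p\mu(A).$$
It remains to note that $tZ_q\subset CZ_p$.
\end{proof}

\begin{thm}\label{return}
Let $\mu$ be a non--degenerate even log--concave measure on $\R^n$. If one of the measures $\mu$ and $\mu_{K_\mu}$ satisfies $IC(\beta)$, then the other satisfies $IC(C\beta)$.
\end{thm}

\begin{proof}
By Fact \ref{LWfact} and Proposition \ref{twoset} we may replace IC by $S$. Suppose that one of the measures, $\nu$, satisfies $S(\beta)$. Let $\nu'$ be the other one, and let $\nu'(A),\nu'(B)\geq e^{-p}$.

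If $p\geq n$, then $\nu'(CZ_p(\nu'))\geq1-e^{-2p}$ by Fact \ref{LNfact}. Both sets meet $CZ_p(\nu')$, and there is nothing more to prove.

Let $2\leq p\leq n$ and $Z=Z_p(\nu')$. By Lemma \ref{coupling} the sets $A+CZ$ and $B+CZ$ have $\nu$--measure at least $e^{-p}-e^{-2p}\geq e^{-2p}$. So they contain points whose difference lies in $\beta Z_{2p}(\nu)$. This set is contained in $C\beta Z$, by Fact \ref{moments} and Lemma \ref{coupling}(a). Thus $\nu'$ satisfies $S(C\beta)$.
\end{proof}

\section{Not every body is reached}

Let $\UU_k$ consist of all even log--concave measures in dimensions at most $k$, together with all unconditional log--concave measures in all dimensions. In this section we construct a polytope which is far from the Ball body of every measure in $\bar\UU_k$. It has so many vertices that one of them is generic with respect to all the significant summands of such a measure.

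\subsection{A random polytope}

We need the solution of the slicing problem and a moment estimate of Bobkov and Nazarov.

\begin{fact}[\cite{KL}]\label{slicing}
If $X$ has an even log--concave density $f$ on $\R^r$, then $f(0)^{1/r}(\det\cov X)^{1/(2r)}\leq C$.
\end{fact}

\begin{fact}[\cite{BN}, see also \cite{La}]\label{uncond}
If $(\eta_l)$ is an unconditional log--concave vector with $\E\eta_l^2=1$, then for $p\geq2$
$$\Big\|\sum_l a_l\eta_l\Big\|_p\leq C_0\Big(\sqrt p\,\big(\textstyle\sum_l a_l^2\big)^{1/2}+p\max_l|a_l|\Big),$$
where $C_0$ is a universal constant.
\end{fact}

\begin{lem}\label{generic}
Let $n$ be large and $N=n^7$. There are vectors $g_1,\ldots,g_N$ spanning $\R^n$, of length at most $2\sqrt n$, with the following property. For every orthogonal projection $P$, all but at most $4n^3$ indices $i$ satisfy
\begin{equation}\label{gen}
\big||Pg_i|-\sqrt{\tr P}\big|\leq C\sqrt{\log n},\qquad \max_{l\neq i}|\is{Pg_i}{g_l}|\leq C\sqrt{n\log n}.
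\end{equation}
\end{lem}

\begin{proof}
Take independent standard Gaussian vectors. With probability close to one they span $\R^n$ and have length at most $2\sqrt n$.

Fix $P$. For a large constant $C$, Gaussian concentration shows that a given index violates the first inequality with probability at most $n^{-30}$. So $n^3$ indices violate it with probability at most $(Nn^{-30})^{n^3}$.

Suppose next that there are $3n^3$ indices $i$, each having a partner $l(i)\neq i$ with
$$|\is{g_i}{Pg_{l(i)}}|>C\sqrt{\log n}\,|g_{l(i)}|.$$
Every subgraph of the graph with edges $\{i,l(i)\}$ has no more edges than vertices, so this graph is $3$--colourable. We can therefore pick a set $I$ of $n^3$ of these indices which contains none of their partners. There are at most $N^{2n^3}$ choices of $I$ and of the partners. Given the vectors outside $I$, the $n^3$ displayed events are independent, each of probability at most $n^{-30}$. So this situation has probability at most $n^{-16n^3}$.

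The orthogonal projections have an $n^{-2}$--net in the operator norm, consisting of at most $(3n^2)^{n^2}$ projections. A union bound gives the claim for the net. Passing to a nearby projection preserves the rank and changes the quantities in (\ref{gen}) by at most $4/n$.
\end{proof}

\subsection{Closed classes}

\begin{thm}\label{far}
For every $n\geq2$ there is a symmetric polytope $L\subset\R^n$ such that, for every $1\leq k<n$ and every non--degenerate $\nu\in\bar\UU_k$ on $\R^n$,
$$d(L,K_\nu)\geq\frac{c}{\log n}\,\max\Big\{\sqrt{\frac nk},\ \frac{\sqrt{n-k}}{n^{1/4}}\Big\}.$$
\end{thm}

\begin{proof}
We may assume that $n$ is large. Let $L$ be the convex hull of the vectors $\pm g_i$ from Lemma \ref{generic}. By Lemma \ref{coupling}(a) we may replace $K_\nu$ by $Z_n(\nu)$. The class is closed under linear maps, and $Z_n$ is continuous under weak limits. So it suffices to bound $D$ from below when
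$$L\subset Z_n(Y)\subset DL,\qquad Y=\sum_l\eta_lz_l+\sum_jY_j .$$
Here the sums are finite, $z_l\in\R^n$, and $\eta=(\eta_l)$ is as in Fact \ref{uncond}. Each $Y_j$ is even, log--concave and supported on a $k$--dimensional subspace $E_j$, and $\eta,Y_1,Y_2,\ldots$ are independent. We may also assume that $D\leq c_1\sqrt n/\log n$ for a small universal $c_1$.

{\em The covariance.} Let $A=\cov Y$ and $A_j=\cov Y_j$. Put $r=\lceil n/2\rceil$, and let $P$ be the projection onto the span of the top $r$ eigenvectors of $A$. By Facts \ref{slicing} and \ref{info} and Lemma \ref{coupling}, applied to $PY$, the $r$--th eigenvalue $\lambda_r$ of $A$ satisfies
$$\sqrt{\lambda_r}\leq C|Z_r(PY)|^{1/r}\leq CD\,|PL|^{1/r}.$$
If $G$ is a standard Gaussian vector, Urysohn's inequality gives
$$|PL|^{1/r}\leq\frac Cr\,\E\max_i|\is{G}{Pg_i}|\leq C\sqrt{\frac{\log n}{n}}.$$
So the projection $Q=\Id-P$ satisfies $\|QAQ\|\leq s^2$, where $s=CD\sqrt{\log n/n}\leq1$.

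{\em A generic vertex.} We have $\sum_l|Qz_l|^2+\sum_j\tr(QA_jQ)=\tr(QAQ)\leq n$. At most $n^3$ terms on the left exceed $n^{-2}$, and we call them significant. Consider $Q$, the projections onto the lines spanned by the significant $Qz_l$, and the projections onto $QE_j$ and $E_j^\perp$ for the significant $j$. These are at most $2n^3+1$ projections, so some $g=g_i$ satisfies (\ref{gen}) for all of them.

Put $\theta=Qg$. Since $g\in L\subset Z_n(Y)$,
\begin{equation}\label{big}
\|\is{Y}{\theta}\|_n\geq\is{g}{\theta}=|Qg|^2\geq n/3 .
\end{equation}
Let $a_l=\is{z_l}{\theta}$ and $\alpha_j^2=\is{A_j\theta}{\theta}$. Then
$$\sum_la_l^2+\sum_j\alpha_j^2=\is{A\theta}{\theta}\leq4ns^2\leq CD^2\log n.$$
For terms which are not significant, $|a_l|$ and $\alpha_j$ are at most $2/\sqrt n$. For significant terms, $|Qz_l|\leq s$ and $\|QA_jQ\|\leq s^2$, so (\ref{gen}) gives
\begin{equation}\label{small}
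|a_l|\leq Cs\sqrt{\log n},\qquad \alpha_j\leq s\big(\sqrt k+C\sqrt{\log n}\big).
\end{equation}

Put $t=1/(12C_0)$ and $J=\{j:\alpha_j>t\}$. All $j\in J$ are significant, and $|J|\leq CD^2\log n$. If $c_1$ is small enough, then $|a_l|\leq t$ for all $l$. The variables $\eta_l$ and $\is{Y_j}{\theta}$ together form an unconditional log--concave vector, so by Fact \ref{uncond}
$$\Big\|\sum_la_l\eta_l+\sum_{j\notin J}\is{Y_j}{\theta}\Big\|_n\leq CD\sqrt{n\log n}+\frac n{12}\leq\frac n6 .$$
Together with (\ref{big}) this yields
\begin{equation}\label{heavy}
\Big\|\sum_{j\in J}\is{Y_j}{\theta}\Big\|_n\geq\frac n6 .
\end{equation}
In particular $J$ is non--empty, and (\ref{small}) gives $D\geq c\sqrt{n/k}/\log n$.

{\em The large summands.} Let $m=n-k$. The second bound is trivial unless $m\geq\sqrt n$, which we now assume. For $j\in J$ let $P_j$ be the projection onto $E_j^\perp$. By (\ref{gen}) we have $|P_jg|^2\geq m/2$. Define
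$$\theta_j=\theta-\frac{|\theta|^2}{|P_jg|^2}\,P_jg .$$
Then $\is{Y_j}{\theta_j}=\is{Y_j}{\theta}$ and $\is{\theta_j}{g}=0$. Using (\ref{gen}) for the other vertices, we get
$$h_L(\theta_j)\leq M:=C\frac nm\sqrt{n\log n}.$$
Let $(\eps_j)_{j\in J}$ be independent random signs. We have
$$\sum_{j\in J}\is{Y_j}{\theta_j}=\E_\eps\Big\langle\sum_{j\in J}\eps_jY_j,\ \sum_{j\in J}\eps_j\theta_j\Big\rangle .$$
For fixed signs, symmetry and Jensen's inequality give $Z_n(\sum_J\eps_jY_j)\subset Z_n(Y)\subset DL$. Now use (\ref{heavy}), the triangle inequality in $L_n$, and the usual bound on the maximum of $2N$ subgaussian variables:
$$\frac n6\leq D\,\E_\eps h_L\Big(\sum_{j\in J}\eps_j\theta_j\Big)\leq CDM\sqrt{|J|\log N}\leq CD^2\,\frac{n^{3/2}\log^{3/2}n}{m}.$$
Thus $D^2\geq cm/(\sqrt n\log^{3/2}n)$, which is more than was claimed.
\end{proof}

\section{The price of a dimension}

Let $\LL_k$ be the class of all log--concave measures, even or not, in dimensions at most $k$. Here we prove Theorem \ref{price}, which says that every missing dimension adds a constant to the squared Wasserstein distance from $\bar\LL_k$.

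\subsection{Two cubes}

Let $n=2^r\geq2$, and index the standard basis $(e_i)$ by $i\in\{0,1\}^r$, with addition modulo $2$. The Walsh basis consists of the vectors $u_j=n^{-1/2}\sum_i(-1)^{i\cdot j}e_i$. In this section
$$K=\{x\in\R^n:\ |\is{x}{e_i}|\leq1\ \text{ and }\ |\is{x}{u_i}|\leq1\ \text{ for all }i\},$$
and $X$ is uniform on $K$. Subscripts denote coordinates in either of the two bases.

\begin{lem}\label{cubes}
All the coordinates $X_i$ have the same even density $\varphi$, supported on $[-1,1]$. We have $\varphi\geq1/4$ on $[-1,1]$ and $\varphi\leq1$ on $[1/2,1]$. If $i\neq j$ and $\chi,\tilde\chi$ are odd functions, then $\E\chi(X_i)\tilde\chi(X_j)=0$. In particular $\cov X=\sigma^2\Id$, with $1/6\leq\sigma^2\leq1/3$.
\end{lem}

\begin{proof}
The body is invariant under $-\Id$, the maps $e_i\mapsto e_{i+a}$ and $e_i\mapsto(-1)^{a\cdot i}e_i$, and the map exchanging the two bases. These act transitively on the $4n$ vectors $\pm e_i,\pm u_i$. So the coordinates have a common law, and $K$ has $4n$ facets of equal area, each at distance $1$ from the origin. Splitting $K$ into cones, we see that each facet has area $|K|/4$. Thus $\varphi(1)=1/4$. Since $\varphi$ is even and log--concave, it is non--increasing on $[0,1]$, and the bounds on $\varphi$ and $\sigma$ follow. Finally, if $a\cdot(i+j)=1$, the map $e_l\mapsto(-1)^{a\cdot l}e_l$ changes the sign of exactly one of the standard coordinates $i,j$. This proves the orthogonality in the standard basis, and by symmetry in both.
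\end{proof}

\subsection{Facets resist convolution}

\begin{lem}\label{oned}
Let $\xi',\xi''$ be independent centred log--concave variables with variances $s'\geq s''$. Suppose $\xi=\xi'+\xi''$ is coupled with a coordinate $X_i$ so that $w=\|\xi-X_i\|_2\leq1/10$. Then $\var\,\xi\geq0.09$ and $s''\leq Cw^{4/3}$.
\end{lem}

\begin{proof}
We have $0.3\leq\sigma-w\leq\|\xi\|_2\leq1$, so $s'\geq0.045$. Assume $s''>0$. By Fact \ref{moments}, the density of $\xi'$ is at most $1/\sqrt{s'}$, and the unimodal density of $\xi''$ has total variation at most $2/\sqrt{s''}$. So the density $g$ of $\xi$ is Lipschitz with constant $10/\sqrt{s''}$. Put $\ell=\sqrt{s''}/160$. On $[1-\ell,1+\ell]$ the function $g$ differs from $g(1)$ by at most $1/16$.

If $g(1)\geq1/8$, then $w^2\geq\E(\xi-1)_+^2\geq\ell^3/48$. Otherwise $g\leq3/16$ on $[1-\ell,1]$. Let $\phi(t)$ be the distance from $t$ to the complement of this interval. Then
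$$\frac{\ell^2}{64}\leq\E\phi(X_i)-\E\phi(\xi)\leq\E|X_i-\xi|\mathbf 1_{\{X_i\geq1-\ell\}}\leq w\sqrt\ell .$$
In both cases $\ell^3\leq Cw^2$.
\end{proof}

Now let $Y=Y'+Y''$, where $Y'$ and $Y''$ are independent centred log--concave vectors, and couple $Y$ with $X$. Put $W^2=\E|X-Y|^2$ and $w_i=\|X_i-Y_i\|_2$, so that $\sum_iw_i^2=W^2$ in each basis. Fix a universal $w_0\leq1/10$ for which the bound $Cw_0^{4/3}$ of Lemma \ref{oned} is at most $1/100$. We call an index $i$ {\em good} if $w_i\leq w_0$. At most $W^2/w_0^2$ indices of each basis are not good. We say that $Y'$ {\em owns} a good index $i$ if $\var\,Y_i'\geq\var\,Y_i''$, and likewise for $Y''$.

The next lemma lets us use directions which are spread over many coordinates.

\begin{lem}\label{test}
Fix one of the two bases, and let $I$ be a set of its indices owned by $Y'$. Let $P$ be an orthogonal projection of rank $m$ with $\sum_{i\in I}P_{ii}\geq m/3$. Then
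$$m\leq C\big(W^2+\E|PY'|^2\big).$$
\end{lem}

\begin{proof}
Fix a smooth, odd, non--decreasing function $\psi$ with bounded $\psi'$ and $\psi''$, such that $\psi=0$ on $[0,47/48]$ and $\psi(1)=1$. By Lemma \ref{cubes}, $a:=\E\psi'(X_i)\geq1/2$ and $\E X_i\psi(X_i)\leq1/24$. So the function $\chi(t)=at-\psi(t)$ satisfies
$$\E\chi'(X_i)=0,\qquad \E X_i\chi(X_i)\geq\tfrac1{12}-\tfrac1{24}=\tfrac1{24},\qquad |\chi'|,|\chi''|\leq C.$$
Let $\Xi(x)$ be the vector with coordinates $\chi(x_i)$ for $i\in I$, and $0$ for the other $i$. The map $\Xi$ is $C$--Lipschitz. By the orthogonality in Lemma \ref{cubes},
\begin{equation}\label{atX}
\E\is{PX}{\Xi(X)}\geq\frac m{72},\qquad \E|P\Xi(X)|^2\leq Cm .
\end{equation}

We show that $PY''$, in contrast, is almost uncorrelated with $\Xi(Y)$. Let $i\in I$. By Lemma \ref{oned} and Fact \ref{moments} we have $\|Y_i''\|_4\leq Cw_i^{2/3}$. The function $\gamma_i(t)=\E\chi(Y_i'+t)$ satisfies $|\gamma_i''|\leq C$ and
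$$|\gamma_i'(0)|=|\E\chi'(Y_i')-\E\chi'(X_i)|\leq C\big(w_i+\|Y_i''\|_2\big)\leq Cw_i^{2/3}.$$
Thus $\|\gamma_i(Y_i'')-\gamma_i(0)\|_2\leq Cw_i^{4/3}$. Since $Y''$ is centred and independent of $Y'$,
$$|\E(PY'')_i\,\chi(Y_i)|=\big|\E(PY'')_i\big(\gamma_i(Y_i'')-\gamma_i(0)\big)\big|\leq Cw_i^{4/3}\|(PY'')_i\|_2 .$$
Moreover
$$\|(PY'')_i\|_2\leq\|(PY)_i\|_2\leq\sqrt{P_{ii}}+\|(P(X-Y))_i\|_2 .$$
Sum over $I$, using H\"older's inequality, $\sum_iP_{ii}^{3/2}\leq m$ and $w_i\leq1$. We obtain
\begin{equation}\label{atY}
|\E\is{PY''}{\Xi(Y)}|\leq C\big(m^{1/3}W^{4/3}+W^2\big).
\end{equation}

Finally write
$$\is{PX}{\Xi(X)}=\is{PX}{\Xi(X)-\Xi(Y)}+\is{P(X-Y'')}{P\Xi(Y)}+\is{PY''}{\Xi(Y)}.$$
Put $\rho^2=\E|PY'|^2$. By (\ref{atX}), (\ref{atY}) and the Cauchy--Schwarz inequality,
$$m\leq C\Big(\sqrt m\,W+(W+\rho)(\sqrt m+W)+m^{1/3}W^{4/3}+W^2\Big).$$
This implies $m\leq C(W^2+\rho^2)$.
\end{proof}

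\begin{lem}\label{dominant}
If $Y'$ owns at least $n/3$ indices of the Walsh basis, then it owns all but $CW^2$ indices of the standard basis.
\end{lem}

\begin{proof}
Let $B$ be the set of standard indices owned by $Y''$, let $m=|B|$, and let $P$ be the coordinate projection onto $\R^B$. In the Walsh basis all diagonal entries of $P$ equal $m/n$, so Lemma \ref{test} applies in that basis. By Lemma \ref{oned},
$$\E|PY'|^2\leq C\sum_{i\in B}w_i^{4/3}\leq Cm^{1/3}W^{4/3}.$$
Hence $m\leq C(W^2+m^{1/3}W^{4/3})$, that is, $m\leq CW^2$. The remaining good indices are owned by $Y'$.
\end{proof}

\begin{thm}\label{price}
Let $n\geq2$ be a power of two, and let $X$ be uniform on the body $K$ above. For every $1\leq k<n$ and every $Y\in\bar\LL_k$ with values in $\R^n$,
$$W_2(X,Y)^2\geq c\,(n-k).$$
On the other hand, for every isotropic log--concave vector $\tilde X$ in $\R^n$ there is $Y\in\bar\LL_k$ with $W_2(\tilde X,Y)^2\leq2(n-k)$.
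\end{thm}

\begin{proof}
For the second statement, replace the last $n-k$ coordinates of $\tilde X$ by independent standard Gaussian variables.

For the first one, by Fact \ref{moments} we may assume that $Y=Y^1+\dots+Y^N$, with independent log--concave summands, each supported on a $k$--dimensional subspace. Centring the summands does not increase the distance to $X$. Suppose that some coupling has $W^2\leq c_2(n-k)$, where $c_2$ is a small universal constant.

Any subsum of the $Y^j$ and its complement can play the roles of $Y'$ and $Y''$. Call a subsum {\em dominant} if it owns at least $n/3$ Walsh indices. At least $2n/3$ of these indices are good, so of two complementary subsums at least one is dominant. Call a subsum {\em small} if its complement is dominant. By Lemmas \ref{dominant} and \ref{oned}, a small subsum has variance at most $1/100$ at all but $CW^2$ standard coordinates. Since $Y$ has variance at least $0.09$ at every good coordinate, it cannot be split into three small subsums.

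The empty subsum owns no index, so $Y$ itself is dominant. Let $j$ be the first index for which $Y^1+\dots+Y^j$ is dominant. Then both $\sum_{l<j}Y^l$ and $\sum_{l>j}Y^l$ are small. So $Y^j$ is not small, and therefore it is dominant.

Take $Y'=Y^j$. Let $P$ be an orthogonal projection of rank $m=n-k$ with $PY^j=0$, and let $I$ be the set of standard indices owned by $Y^j$. By Lemma \ref{dominant},
$$\sum_{i\in I}P_{ii}\geq m-CW^2\geq m/3 .$$
Lemma \ref{test} now gives $m\leq CW^2$, a contradiction if $c_2$ is small enough.
\end{proof}

\section{Applications and discussion}

We begin with the bodies supplied by Theorem \ref{return}.

\begin{cor}\label{newbodies}
\begin{itemize}
\item[(a)] If all symmetric convex bodies in $\R^n$ satisfy $IC(\beta)$, then all even log--concave measures on $\R^n$ satisfy $IC(C\beta)$.
\item[(b)] If $\nu$ is non--degenerate and lies in the closure of the class of even log--concave measures on $\R$, then $K_\nu$ satisfies $IC(C)$.
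\item[(c)] If the bodies $K_1,\ldots,K_N$ satisfy $IC(\beta)$ and $1\leq q<\infty$, then the body $\{(x_j):\sum_j\|x_j\|_{K_j}^q\leq1\}$ satisfies $IC(C\beta)$.
\item[(d)] If $K\subset\R^N$ satisfies $IC(\beta)$ and $T:\R^N\to\R^n$ is linear and onto, then $TK$ is within Banach--Mazur distance $CN/n$ of a body satisfying $IC(C\beta)$.
\end{itemize}
\end{cor}

\begin{proof}
Part (a) is immediate for non--degenerate measures. A degenerate one is a projection of its product with a Gaussian measure, and the projection of $K\times B_\infty^l$ shows that the hypothesis passes to lower dimensions.

In (b), $\nu$ is a limit of measures $\nu_r$ which satisfy $S(C)$, by Fact \ref{LWfact} and Proposition \ref{twoset}. If $\nu(A),\nu(B)\geq e^{-p}$, then for large $r$ the sets $A+Z_p(\nu)$ and $B+Z_p(\nu)$ have $\nu_r$--measure at least $e^{-2p}$, and $Z_{2p}(\nu_r)\subset CZ_p(\nu)$. So $\nu$ satisfies $S(C)$, hence $IC(C)$, and Theorem \ref{return} applies.

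For (c), note that the Ball body of the density proportional to $e^{-\|x\|_K^q}$ is a dilate of $K$. Use Theorem \ref{return} to pass from each $K_j$ to such a density, take the product, and use the theorem again.

In (d) take the Ball body of $T\mu_K$. Up to a universal constant it equals $TZ_n(\mu_K)$, and $c\frac nNK\subset Z_n(\mu_K)\subset K$ by Lemma \ref{coupling}(a) and Fact \ref{moments}.
\end{proof}

For example, the unit balls of all the spaces $\ell_p^N(\ell_q^M)$ satisfy IC with one constant. The same tools settle the question asked at the end of \cite{W}.

\begin{cor}
Let $1<q<\infty$. If the uniform measure on a convex body lies in the closure of $\{\mu_{B_q^d}:d\geq1\}$, then the body is a linear image of a Cartesian product of $\ell_q$ balls.
\end{cor}

\begin{proof}
By the main theorem of \cite{W}, the measure is, in isotropic position, a product of weak limits of linear images of single balls. So let $T_rU_r\to\mu_K$, where $K\subset\R^n$ and $U_r$ is uniform on $B_q^{d_r}$.

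Let $\xi_i$ be independent, with density proportional to $e^{-|t|^q}$, and let $m_p$ be the infimum of $\|\sum a_i\xi_i\|_p$ over finitely supported unit vectors $a$. Then $m_p\to\infty$. Indeed, along any sequence of such vectors one can pass to a subsequence on which either the largest coefficient stays away from zero or the central limit theorem applies. By Lemma \ref{coupling}(a), $\|\is{U_r}{\theta}\|_p\geq c(q)m_p\|\is{U_r}{\theta}\|_2$ for $2\leq p\leq d_r$. Since $K$ is bounded, the dimensions $d_r$ are bounded too.

Passing to a subsequence, we get $\mu_K=T\mu_{B_q^d}$ for some $T$ and $d$. The fibres of $T$ in $B_q^d$ over interior points of $K$ then all have the same volume. By strict convexity they shrink to points as one approaches the boundary of $K$. This forces $d=n$.
\end{proof}

The three operations are therefore a real source of convex bodies with optimal concentration, but some bodies lie polynomially far from everything they produce. The Euclidean ball is the Ball body of a product measure, and by John's theorem it is within distance $\sqrt n$ of every symmetric body. So Theorem \ref{far} says that, in the worst case, all the bodies built from one--dimensional and unconditional measures improve on the ellipsoid by at most a logarithm. We do not know the right exponent in that theorem when $k$ is proportional to $n$. The intersection of the two cubes seems a natural next test for the conjecture of \cite{LW}.

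\end{document}
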